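# EXACT RESULTS FOR A ONE-DIMENSIONAL COAGULATION MODEL WITH ARBITRARY SPATIAL ASYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider particles which hop, coagulate and decoagulate on a chain with reflecting ends, the rates for hopping and coagulation being equal. The known solutions require decoagulation to have the same left-right asymmetry as hopping, which leads to free fermions. We remove this restriction. For all values of the four rates, the relaxation spectrum is shown to be real and its gap is found exactly at every length. The phase diagram and the sharp mixing time are also determined. Near the end of a long chain, the probability of an empty interval is obtained in closed form in terms of elliptic functions, both in the steady state and, as a Laplace transform, for an initially full lattice. The stationary density is a finite sum of exponentials plus an integral which vanishes for free fermions. In an open region of the parameters this integral produces a boundary layer with an algebraic prefactor $j^{-3/2}$.

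**Key words:** Reaction-diffusion systems, coagulation model, spectral gap, mixing time, boundary-induced transitions, elliptic functions

**PACS numbers:** 05.40.-a, 05.70.Ln, 02.50.Ga

## 1 Introduction

Stochastic particle systems in one dimension can undergo phase transitions which are driven by their boundaries. Most exact information about them comes from models whose rates are tuned so that the time evolution operator is an integrable spin chain, or the steady state is a matrix product. It is natural to ask which features survive when the tuning is given up.

The coagulation model is well suited to this question. If hopping and coagulation have equal rates, the probabilities of empty intervals ("holes") obey closed equations [1–3]. With a preferred direction, this leaves four rates: $a_L,a_R$ for hopping and coagulation, and $d_L,d_R$ for decoagulation. Hinrichsen, Krebs and Peschel [4] solved the open chain under the additional condition

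$$a_L\,d_R=a_R\,d_L .\tag{1.1}$$

They diagonalized the time evolution operator with free fermions and found a transition between phases of low and high density, with exponential boundary layers. They also showed that their decoupling of the hole equations and Reshetikhin's integrability criterion both fail without (1.1).

This solution has since been extended in several directions. The steady state was written as a product of $4\times4$ matrices [5] and related to shocks which perform random walks [6]. Jafarpour and Aghamohammadi [7] generalized the matrix product to other coagulation rates, but their constraints still include (1.1). Garrod, Tribe and Zaboronski [8] proved that on the infinite line the process is Pfaffian under (1.1), and they asked what structure remains in the four-parameter model. The condition is not needed for translation-invariant states, where the hole probability depends on one variable only [9]. For the open chain we know of no solution without it.

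In this article the four rates are independent. We prove that all $2^L$ eigenvalues for a chain of $L$ sites are real, and we give the gap and the low-lying levels exactly. We determine the phase diagram and the time needed to reach the steady state, including the shape of the threshold. The central result is a closed solution of the one-hole equations near a boundary, Eq. (6.7), which gives the density profile (7.3).

The phases of [4] persist, but their boundary layers turn out to be exceptional. In general the density contains a continuum of length scales, and the high-density phase splits into regions with different decay laws. One of these regions has no counterpart under (1.1).

Several of the tools are known. The duality with the biased voter model and the coupling by common clocks are classical [10]. Elliptic uniformization of random walks in a wedge was developed by Malyshev, Fayolle and Iasnogorodski [11]. Kurkova and Raschel [12] used it for absorption probabilities from a fixed starting point, where an exponent $3/2$ also occurs. Here we need the dependence on the starting point, for either sign of the drift. We obtain it from a Sommerfeld-type integral, an idea applied to lattice diffraction by Shanin and Korolkov [13]. Our plane waves are a form of the discrete massive exponentials of [14]. The derivations below do not rely on results from these papers.

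Section 2 defines the model and section 3 sets up the hole equations. The spectrum is treated in section 4 and the mixing time in section 5. In section 6 we solve the one-hole equations. The phases and density profiles follow in section 7, and section 8 contains some final comments.

## 2 Model

Each site $j=1,\dots,L$ has an occupation number $n_j\in\{0,1\}$. We identify a configuration with its set $\eta$ of occupied sites. Every bond carries four independent Poisson clocks. When one of them rings, the two occupation numbers $(n,n')$ change as follows, with $n\vee n'=\max(n,n')$.

| event | new values | rate |
|---|---|---|
| move to the right | $(0,\;n\vee n')$ | $a_R$ |
| move to the left | $(n\vee n',\;0)$ | $a_L$ |
| copy to the right | $(n,\;n\vee n')$ | $d_R$ |
| copy to the left | $(n\vee n',\;n')$ | $d_L$ |

A move describes hopping or coagulation, and a copy describes decoagulation. We write the master equation as $\partial_t|P\rangle=-H|P\rangle$ and assume only

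$$a_L,a_R>0,\qquad d_L,d_R\ge0,\qquad d_L+d_R>0 .$$

The case solved in [4] is $a_{L,R}=q^{\pm1}$, $d_{L,R}=\Delta q^{\pm1}$.

The empty lattice can neither be left nor reached. All other configurations communicate, since hopping rearranges the particles and the reactions change their number by one. There is thus a unique steady state $P_{st}$ with particles.

With $\alpha_{L,R}=a_{L,R}+d_{L,R}$ we define

$$\begin{aligned}
v_R&=\alpha_R-a_L, & \gamma_R&=\alpha_R+a_L, & J_R&=\sqrt{\alpha_Ra_L}, & s&=\alpha_R/a_L,\\
v_L&=\alpha_L-a_R, & \gamma_L&=\alpha_L+a_R, & J_L&=\sqrt{\alpha_La_R}, & r&=a_R/\alpha_L,
\end{aligned}\tag{2.1}$$

and

$$\kappa=\frac{a_L+a_R}{\alpha_L+\alpha_R},\qquad \rho=1-\kappa .\tag{2.2}$$

Condition (1.1) is equivalent to $J_L=J_R$.

We call the positions $j_L$ and $j_R$ of the leftmost and rightmost particle the fronts. By the table, each front is a reflecting random walk on $\{1,\dots,L\}$. The right front steps to the right with rate $\alpha_R$ and to the left with rate $a_L$. The left front steps to the left with rate $\alpha_L$ and to the right with rate $a_R$. Thus $v_R$ and $v_L$ are their outward velocities, and

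$$P_{st}(j_R=j)\propto s^j,\qquad P_{st}(j_L=j)\propto r^j .\tag{2.3}$$

Since $v_L+v_R=d_L+d_R$, at least one of the velocities is positive.

## 3 Hole equations

Let $\Omega(M,t)$ be the probability that a set $M$ of sites contains no particle. Consider an event directed from a site $i$ to its neighbour $i'$. The set $M$ is free of particles after the event exactly if $M'$ was free of particles before it, where

$$M'=\begin{cases}M\cup\{i\}&\text{if } i'\in M,\\ M\setminus\{i\}&\text{if } i'\notin M\text{ and the event is a move},\\ M&\text{if } i'\notin M\text{ and the event is a copy}.\end{cases}\tag{3.1}$$

Therefore

$$\frac{d}{dt}\Omega(M,t)=\sum_{\text{events}}(\text{rate})\,\big[\Omega(M',t)-\Omega(M,t)\big].\tag{3.2}$$

This is the hierarchy of [3,4]. The $2^L$ products $\prod_{j\in M}(1-n_j)$ form a basis of all observables, so the matrix in (3.2) is similar to $-H$.

One can also read (3.1) as a Markov process $M_t$ on sets, the biased voter model. Then $\Omega(M,t)=\mathbb E\,\Omega(M_t,0)$. This process ends either in the empty set or in the whole chain. Hence $\Omega_{st}(M)$ is the probability that $M_t$ disappears.

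The set changes only at its walls. We call the bond $(x,x+1)$ an R-wall at $x$ if only its right site is in $M$, and an L-wall if only its left site is in $M$. By (3.1),

- an R-wall steps to the left with rate $\alpha_R$ and to the right with rate $a_L$;
- an L-wall steps to the right with rate $\alpha_L$ and to the left with rate $a_R$;
- two walls which meet annihilate, and a wall which reaches $0$ or $L$ is removed.

For a single hole $M=\{x+1,\dots,y\}$ we write $\Omega(x,y)$, with $\Omega(x,x)=1$. For $0<x<y<L$,

$$\begin{aligned}\frac{d}{dt}\Omega(x,y)={}&\alpha_R\,\Omega(x-1,y)+a_L\,\Omega(x+1,y)+a_R\,\Omega(x,y-1)\\&+\alpha_L\,\Omega(x,y+1)-(\gamma_L+\gamma_R)\,\Omega(x,y).\end{aligned}\tag{3.3}$$

For $x=0$ the terms containing $\alpha_R$, $a_L$ and $\gamma_R$ are absent.

## 4 Relaxation spectrum

The number of walls never increases. The matrix in (3.2) is therefore block triangular, and the spectrum of $H$ is the union of the spectra of the diagonal blocks. A block is labelled by an alternating sequence of $N_R$ R-walls and $N_L$ L-walls, so that $|N_R-N_L|\le1$. The two sets without walls each give the eigenvalue zero.

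A block with $N=N_R+N_L\ge1$ walls acts on functions $\phi$ of the positions $0<x_1<\dots<x_N<L$. It is a sum of one-wall operators, with $\phi$ set to zero when two positions coincide or one of them reaches $0$ or $L$. We extract from $\phi$ a factor $s^{x_i/2}$ for each R-wall and a factor $r^{x_i/2}$ for each L-wall. The one-wall operators then become symmetric:

$$(h_\nu\phi)(x)=\gamma_\nu\phi(x)-J_\nu\,[\phi(x-1)+\phi(x+1)],\qquad \nu=L,R.\tag{4.1}$$

Their eigenfunctions are $\sin(\pi\ell x/L)$, with eigenvalues

$$\Lambda^{(\nu)}_\ell=\gamma_\nu-2J_\nu\cos\frac{\pi\ell}{L}>0,\qquad \ell=1,\dots,L-1.\tag{4.2}$$

For $J_L\ne J_R$ the condition at coinciding positions cannot be met by antisymmetrization. However, the rescaled block is a principal submatrix of the real symmetric matrix $\sum_i h_{\nu_i}$, which acts on all of $\{1,\dots,L-1\}^N$. Its eigenvalues are therefore real, and the variational principle gives

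$$N_R\Lambda_1^{(R)}+N_L\Lambda_1^{(L)}\;\le\;\Lambda\;\le\;N_R\Lambda_{L-1}^{(R)}+N_L\Lambda_{L-1}^{(L)} .\tag{4.3}$$

Every block with $N\ge2$ contains walls of both types. Thus, for all rates and all $L\ge2$:

- The spectrum of $H$ is real, and zero is a double eigenvalue.
- The nonzero levels below $\Lambda_1^{(L)}+\Lambda_1^{(R)}$ are exactly those of (4.2) which lie in this range.
- The gap is

$$\Lambda_{\rm gap}=\min_{\nu=L,R}\Big(\gamma_\nu-2J_\nu\cos\frac{\pi}{L}\Big).\tag{4.4}$$

For $L\to\infty$ the gap tends to the smaller of $(\sqrt{\alpha_R}-\sqrt{a_L})^2$ and $(\sqrt{\alpha_L}-\sqrt{a_R})^2$. It closes, as $L^{-2}$, exactly if $v_Lv_R=0$.

In this limit the levels of a fixed block fill the whole interval (4.3). To see this, take a product of $N$ plane waves with smooth envelopes, supported in disjoint consecutive segments whose lengths are proportional to $L$. It is an eigenvector of the symmetric block up to a relative error $O(1/L)$, and its momenta are arbitrary. Since $\Lambda_1^{(L)}+\Lambda_1^{(R)}$ stays bounded away from zero, only finitely many blocks contribute below any given level. The limiting spectrum is therefore the union of the limiting intervals (4.3).

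The reduction to one wall does not require homogeneous rates. If the rates depend on the bond, the one-wall operators are still tridiagonal with negative off-diagonal elements, so a diagonal rescaling makes them symmetric. Their eigenvalues are positive because a single wall is eventually removed. Hence the spectrum is again real, and the gap is the lowest eigenvalue of two matrices of size $L-1$.

## 5 Approach to the steady state

The gap alone does not determine how long the system takes to become stationary. We measure this by the total variation distance

$$\delta(t)=\max_{\eta\neq\emptyset}\ \frac12\sum_{\eta'}\big|P(\eta',t\,|\,\eta)-P_{st}(\eta')\big| .\tag{5.1}$$

We run the process from all initial configurations with the same clocks. The four events preserve inclusion. Let $\eta^F_t$ start from the full lattice, and let $\eta^i_t$, with fronts $j^i_L$ and $j^i_R$, start from one particle at site $i$. Then

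$$\eta^i_t=\eta^F_t\cap[\,j^i_L(t),\,j^i_R(t)\,].\tag{5.2}$$

This relation, used on the infinite line in [8], follows by induction over the events. A bond inside the interval acts in the same way on both systems, and a bond outside it has no effect on the interval. On the bond $(j^i_R,j^i_R+1)$, an event to the right gives the same pair $(0,1)$ or $(1,1)$ in both systems. An event to the left leaves $j^i_R$ occupied in both. The left front is treated in the same way.

Fronts of the same type keep their order and stay together once they have met. For $v_\nu\ne0$, let $T_\nu$ be the time which a front of type $\nu$ needs to cross the whole chain in the direction of its drift. By then all fronts of this type have merged. Every non-empty system lies between some $\eta^i_t$ and $\eta^F_t$, so (5.2) and the coupling inequality [15] give

$$\delta(t)\le \mathbb P(T_L>t)+\mathbb P(T_R>t).\tag{5.3}$$

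Suppose that $v=\min(|v_L|,|v_R|)>0$, and put $t=L/v+\omega\sqrt L$. Before $T_\nu$, the crossing front differs from a free walk by at most the largest backward excursion of that walk, which is a finite random variable. By the central limit theorem, $T_\nu$ is asymptotically normal with mean $L/|v_\nu|$ and variance $\gamma_\nu L/|v_\nu|^3$. Thus $\mathbb P(T_\nu>t)$ tends to zero if $|v_\nu|>v$. If $|v_\nu|=v$, it tends to

$$\Phi_\nu=\Phi\big(-\omega\,v^{3/2}/\sqrt{\gamma_\nu}\big),$$

where $\Phi$ is the standard normal distribution function. For $|v_L|\ne|v_R|$ only one term of (5.3) survives.

If $|v_L|=|v_R|$, both velocities are positive and (5.3) can be sharpened. One has $\eta^i_t=\eta^F_t$ once $j^i_L$ has visited $1$ and $j^i_R$ has visited $L$. One of the two distances is at most $L/2$. Hence $\eta^i_t\ne\eta^F_t$ has probability at most $\max_\nu\Phi_\nu+o(1)$, uniformly in $i$. By (2.3), a stationary initial state has particles in the first and in the last quarter of the chain with probability $1-o(1)$. At time $t$ their two intervals in (5.2) overlap and cover $\eta^F_t$, again with probability $1-o(1)$. The stationary system then equals $\eta^F_t$, so $\delta(t)\le\max_\nu\Phi_\nu+o(1)$.

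For the lower bound, take $\nu$ with $|v_\nu|=v$ and start one particle at the end from which this front drifts away. By the central limit theorem, the front is still more than $L^{1/4}$ sites from the opposite end at time $t$ with probability at least $\Phi_\nu-o(1)$. In the steady state this event has probability $o(1)$. Altogether,

$$\lim_{L\to\infty}\delta\Big(\frac Lv+\omega\sqrt L\Big)=\max_{\nu:\ |v_\nu|=v}\Phi\Big(-\frac{\omega\,v^{3/2}}{\sqrt{\gamma_\nu}}\Big).\tag{5.4}$$

Although the gap stays finite, the worst initial state is remembered up to the time $L/v$. It is then forgotten abruptly, which is known as a cutoff [15].

It remains to consider $v_R=0$, the case $v_L=0$ being its mirror image. Let $\delta_R(t)$ be the distance (5.1) for the right front alone, which is now a symmetric walk. Then

$$\delta_R(t)\le\delta(t)\le\delta_R(t-2L/v_L)+o(1).\tag{5.5}$$

The first inequality holds because $j_R$ is a function of the configuration. For the second, couple the system to a stationary one so that their right fronts agree at time $t-2L/v_L$ with maximal probability, and use common clocks afterwards. If both fronts are at $i$, both systems remain between $\eta^i$ and $\eta^F\cap[1,j^i_R]$, restarted at that time. By (5.2) they agree after a further time $T_L$, and $\mathbb P(T_L>2L/v_L)\to0$. The system therefore mixes like a single symmetric walk, on the scale $L^2$ and without cutoff.

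## 6 Solution of the one-hole equations

Near the left end of a long chain, (3.3) leads to the problem

$$S\,u(x,y)=\alpha_Ru(x-1,y)+a_Lu(x+1,y)+a_Ru(x,y-1)+\alpha_Lu(x,y+1)\tag{6.1}$$

in the wedge $0<x<y$. Here $S=\gamma_L+\gamma_R+p$, where $p\ge0$ is a Laplace variable and $p=0$ in the steady state. Values are prescribed on the diagonal $x=y$ and on the edge $x=0$. For $J_L=J_R$ the method of images closes after finitely many reflections. In general it does not, and a diffracted wave has to be added.

A plane wave $\lambda^x\mu^y=z^x\mu^{y-x}$, with $z=\lambda\mu$, solves (6.1) if

$$A(z)\,\mu+\frac{B(z)}{\mu}=S,\qquad A(z)=\alpha_L+\frac{\alpha_R}{z},\qquad B(z)=a_R+a_Lz .\tag{6.2}$$

The discriminant of this equation for $\mu$ is

$$D(z)=S^2-4AB=S^2-4J_L^2-4J_R^2-4J_LJ_R\Big(\frac{z}{\sqrt{sr}}+\frac{\sqrt{sr}}{z}\Big).\tag{6.3}$$

We parametrize (6.2) by Jacobi functions with modulus $k$, complementary modulus $k'$ and quarter periods $K,iK'$ [16]. Since $S>2J_L+2J_R$, there are unique numbers $0<k'<1$ and $0<\beta<K/2$ with

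$$k'+\frac1{k'}=\frac{S^2/4-J_L^2-J_R^2}{J_LJ_R},\qquad k'\,\mathrm{sc}^2(2\beta)=\frac{J_L}{J_R}.\tag{6.4}$$

Free fermions correspond to $\beta=K/4$. We set

$$\lambda(\theta)=\sqrt s\,\frac{\mathrm{dn}(\theta-2\beta)}{\mathrm{dn}\,\theta},\qquad
\mu(\theta)=\frac{\sqrt r\,k'}{\mathrm{dn}\,\theta\;\mathrm{dn}(\theta-2\beta)},\qquad
z(\theta)=\frac{z_0}{\mathrm{dn}^2\theta},\tag{6.5}$$

where $z_0=k'\sqrt{sr}$.

To verify (6.2), write $w_1=\mathrm{dn}\,\theta$ and $w_2=\mathrm{dn}(\theta-2\beta)$. Its left side becomes

$$J_R\Big(\frac{w_1}{w_2}+\frac{w_2}{w_1}\Big)+J_L\Big(\frac{w_1w_2}{k'}+\frac{k'}{w_1w_2}\Big).$$

This function has the periods $K$ and $2iK'$, because $\mathrm{dn}(\theta+K)=k'/\mathrm{dn}\,\theta$ and $\mathrm{dn}(\theta+2iK')=-\mathrm{dn}\,\theta$. It is also invariant under $\theta\to2\beta-\theta$. Up to these symmetries, its only possible singularity is the simple pole of $w_1$ at $iK'$. There $w_2^2=-\mathrm{cs}^2(2\beta)=-k'J_R/J_L$, so the coefficient $J_R/w_2+J_Lw_2/k'$ of $w_1$ vanishes. The function is therefore constant.

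At $\theta=0$ one has $z'=0$ and $\mu'<0$. Differentiation then gives $A\mu=B/\mu$, so the constant is $2\sqrt{A(z_0)B(z_0)}$. By (6.3) and (6.4) it equals $S$.

We write

$$e_\theta(x,y)=z(\theta)^x\mu(\theta)^{y-x},\qquad \Psi_\theta=e_\theta-e_{-\theta}.$$

On the real axis $\mathrm{dn}$ is positive, even, $2K$-periodic and decreasing on $[0,K]$. The plane waves therefore have the following properties.

- **(a)** The function $z$ is even and increases on $[0,K]$, where it runs through all positive values with $D(z)\ge0$. The two roots of (6.2) are $\mu(\pm\theta)$, and $\mu(\theta)<\mu(-\theta)$ for $0<\theta<K$. Thus each positive solution $(\lambda,\mu)$ belongs to exactly one $\theta$ modulo $2K$. For $|\theta|<K$, the difference $A\mu-B/\mu=\pm\sqrt D$ has the sign of $-\theta$.
- **(b)** The reflection $\theta\to2\beta-\theta$ keeps $\mu$ and sends $\lambda$ to $s/\lambda$. The solutions with $\lambda\le\sqrt s$ form the interval $I=[\beta-K,\beta]$. Each real-axis value of $\mu$ is taken exactly once on $I$, and $\mu$ decreases there since $\mu'(0)<0$.
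- **(c)** For $\theta=i\xi$ with $0\le\xi\le K'$, $z$ decreases from $z_0$ to $0$. The roots $\mu(\pm i\xi)$ are complex conjugate, and $|\mu|^2=B/A$ increases with $z$. Hence $|e_{\pm i\xi}|\le e_0$ for $0\le x\le y$.
- **(d)** The function $\mu$ has the period $2iK'$ and is analytic in the strip $0\le\mathrm{Re}\,\theta\le2\beta$.

Now let $\theta_1,\theta_2\in I$. Denote by $\Theta_i$ the finite, possibly empty, set of negative numbers in the sequence $\theta_i,\ \theta_i+2\beta,\ \theta_i+4\beta,\dots$. Let $\zeta$ and $\wp$ be the Weierstrass functions for the periods $2\beta$ and $2iK'$, and put

$$f(\theta)=\zeta(\theta-\theta_2)+\zeta(\theta+\theta_2)-\zeta(\theta-\theta_1)-\zeta(\theta+\theta_1).\tag{6.6}$$

This is an odd elliptic function with these periods. We claim that

$$\boxed{\;U=\sum_{\theta\in\Theta_1}\Psi_\theta-\sum_{\theta\in\Theta_2}\Psi_\theta+\frac1{2\pi}\int_0^{K'}f(i\xi)\,\Psi_{i\xi}\,d\xi\;}\tag{6.7}$$

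solves (6.1) with the boundary values

$$U(x,x)=0,\qquad U(0,y)=\mu(\theta_1)^y-\mu(\theta_2)^y .\tag{6.8}$$

The integral exists even if $f$ has a pole at the origin, because $\Psi_0=0$. Each $\Psi_\theta$ solves (6.1) and vanishes on the diagonal, so only the edge has to be checked.

By (b), $\Psi_\theta(0,y)=\mu(\theta)^y-\mu(\theta+2\beta)^y$. The sum over $\Theta_i$ therefore telescopes to $\mu(\theta_i)^y-\mu(\theta_i^*)^y$, where $\theta_i^*\in[0,2\beta)$ is congruent to $\theta_i$ modulo $2\beta$. Since $f$ is odd, the integral term on the edge is

$$Q=\frac1{2\pi i}\int_{-iK'}^{iK'}f(\theta)\,\mu(\theta)^y\,d\theta,$$

taken as a principal value if necessary.

We integrate $f\mu^y/2\pi i$ counterclockwise around the rectangle with corners $\pm iK'$ and $2\beta\pm iK'$. The horizontal sides cancel. Each vertical side gives $-Q$, because $f$ is odd and $\mu$ is even under $\theta\to2\beta-\theta$. By (d), the only poles are those of $f$, at $\theta_i^*$ and $2\beta-\theta_i^*$. Hence

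$$-2Q=2\mu(\theta_2^*)^y-2\mu(\theta_1^*)^y .$$

If $\theta_i^*=0$, the poles lie on the vertical sides. They then have twice the residue and count one half, with the same result. Adding $Q$ to the telescoped sums proves (6.8).

For uniqueness we need a growth condition. We call a function admissible if its modulus is bounded by a finite linear combination of waves $e_\theta$ with $\beta-K\le\theta\le K$. For $p>0$ a constant may be added to the bound.

The function $U$ is admissible. This is clear for the two sums. By (c), $|\Psi_{i\xi}|\le C\xi\,(y-x)\,e_0$, so the integral is bounded by a multiple of $(y-x)e_0$. This in turn is bounded by a multiple of $e_{-\varepsilon}$ for small $\varepsilon>0$, because $z(-\varepsilon)>z_0$ and $\mu(-\varepsilon)>\mu(0)$.

Let $u$ be an admissible solution of (6.1) with zero boundary values. Let $X,Y$ be independent walks with the rates of an R-wall and an L-wall, started at $x,y$, and let $\sigma$ be their exit time from the wedge. Since $u$ grows at most exponentially and the number of jumps is Poissonian, (6.1) gives

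$$u(x,y)=e^{-pt}\,\mathbb E\,[\,u(X_t,Y_t);\ \sigma>t\,].$$

For each wave in the bound, an exponential change of measure gives

$$e^{-pt}\,\mathbb E\,[\,e_\theta(X_t,Y_t);\ \sigma>t\,]=e_\theta(x,y)\,\mathbb P_\theta(\sigma>t).$$

Under $\mathbb P_\theta$, the walk $X$ steps to the right with rate $a_L\lambda$ and to the left with rate $\alpha_R/\lambda$. The distance $Y-X$ grows with rate $A\mu$ and shrinks with rate $B/\mu$. For $\theta\in I$, the walk $X$ has no drift to the right, by (b). For $0\le\theta\le K$, the distance has no upward drift, by (a). In both cases $\sigma$ is finite almost surely. A constant in the bound is removed by the factor $e^{-pt}$. Letting $t\to\infty$ gives $u=0$. Thus $U$ is the only admissible solution with the boundary values (6.8).

This solves two physical problems.

**Steady state.** Let $p=0$ and $v_L>0$, so that $r<1$, and put $\lambda_0=\min(1,s)$. The function $u=1-\Omega_{st}$ solves (6.1) for $y<L$ and vanishes on the diagonal. By (2.3),

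$$u(0,y)=\frac{1-r^y}{1-r^L},\qquad 0\le u(x,y)\le P_{st}(j_R>x)\le\lambda_0^x .$$

The pairs $(\lambda,\mu)=(\lambda_0,1)$ and $(\lambda_0,r)$ solve (6.2), and they belong to $I$ because $\lambda_0\le\sqrt s$. Every limit point of $u$ for $L\to\infty$ is therefore an admissible solution with edge values $1-r^y$. Uniqueness gives

$$\lim_{L\to\infty}\Omega_{st}(x,y)=1-U(x,y),\qquad \mu(\theta_1)=1,\quad\mu(\theta_2)=r.\tag{6.9}$$

**Initially full lattice.** Let $p>0$, with no condition on the velocities, and put $\hat\Omega=p\int_0^\infty e^{-pt}\Omega\,dt$. This function lies between $0$ and $1$, solves (6.1), and equals $1$ on the diagonal. Let $r_p$ and $\kappa_p$ be the roots in $(0,1)$ of

$$\alpha_Lr_p+\frac{a_R}{r_p}=\gamma_L+p,\qquad A(1)\,\kappa_p+\frac{B(1)}{\kappa_p}=S .$$

By the equation for $x=0$, every limit point of $\hat\Omega$ equals $r_p^y$ on the edge, this being the only bounded solution. The pairs $(1/\kappa_p,\kappa_p)$ and $(1,r_p)$ solve (6.2), so by (b) $\mu$ takes both values on $I$. Applying uniqueness to $\kappa_p^{y-x}-\hat\Omega$ gives

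$$\lim_{L\to\infty}\hat\Omega(x,y)=\kappa_p^{\,y-x}-U(x,y),\qquad \mu(\theta_1)=\kappa_p,\quad\mu(\theta_2)=r_p .\tag{6.10}$$

## 7 Phases and density profiles

By reflection symmetry we may assume $v_L>0$. We begin with the bulk. Let $F(x)=P_{st}(j_R>x)$, which is known from (2.3). By section 3 it is also the probability that an R-wall started at $x$ reaches $0$ before $L$. For a fixed number of sites $j_1<\dots<j_m$ whose distances from both ends tend to infinity, we show that

$$\langle n_{j_1}\cdots n_{j_m}\rangle=\rho^m\,F(j_m-1)+o(1).\tag{7.1}$$

Let the holes $\{j_i\}$ evolve with common clocks. The rule (3.1) commutes with unions. By inclusion and exclusion, the left side of (7.1) is thus the probability that none of these holes disappears. Extend the clocks to the infinite line, and let $X_i,Y_i$ be the free walks which start from the two walls of hole $i$. On the finite chain this hole survives exactly if

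1. $X_i$ reaches $0$ before $L$,
2. $Y_i$ reaches $L$ before $0$, and
3. the two walks do not meet before one of them has reached an end.

The walks $X_i$ keep their order, so the first condition is needed only for $i=m$. The second fails with probability at most $r^{j_i}$.

For the third, note that a finite set on the line has equally many walls of both types. Its size therefore goes up or down by one with probabilities in the ratio $1:\kappa$, at a total rate of at least $\gamma_L+\gamma_R$. By the gambler's ruin formula, a set of $m'$ sites disappears with probability $\kappa^{m'}$. So the probability that none of the free pairs ever meets is $\rho^m$. Moreover, the probability that a pair meets for the first time after a time $T$ tends to zero as $T\to\infty$.

With an error which is small for large $T$ and $L$, we may thus replace the third condition by the absence of meetings before $T$. Given the history up to $T$, the first condition has probability $F(X_m(T))$, unless an end has already been reached, which has probability $o(1)$. By (2.3), $F(X_m(T))-F(j_m-1)\to0$ in probability. Letting first $L$ and then $T$ tend to infinity proves (7.1).

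For the density $c(j)=\langle n_j\rangle$ this gives the following phase diagram.

- For $v_R<0$ one has a **low-density phase**. Here $c(j)\le s^{j-1}$, so the mean number of particles stays bounded. Its mirror image occurs for $v_L<0$.
- For $v_L,v_R>0$ one has a **high-density phase**, whose bulk is uncorrelated and has density $\rho$.
- At the **transition** $a_L=a_R+d_R$, the bulk profile is $\rho(1-j/L)$. The connected correlation of two sites $i<j$ is $\rho^2(i/L)(1-j/L)$.

We now turn to the boundary layer $c_\infty(j)=\lim_{L\to\infty}c(j)=U(j-1,j)$, with $\theta_1,\theta_2$ given by (6.9). Put

$$W(z)=\frac{\sqrt{|D(z)|}}{\alpha_Lz+\alpha_R}.$$

By (6.2) and (a), $\Psi_\theta(j-1,j)=W(z)z^j$ for $-K<\theta<0$. For $\theta=i\xi$ it equals $-iW(z)z^j$, the sign being fixed by $\mu'(0)<0$. Writing $\wp_i=\wp(\theta_i)$, the addition formula for $\zeta$ gives

$$g(\xi):=-if(i\xi)=\frac{\wp_1-\wp_2}{[\wp_1-\wp(i\xi)]\,[\wp_2-\wp(i\xi)]}\;\frac{d\wp(i\xi)}{d\xi},\tag{7.2}$$

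where a limit is understood if $\wp_1$ or $\wp_2$ is infinite. The exact profile is therefore

$$\boxed{\;c_\infty(j)=\sum_{\theta\in\Theta_1}W(z)\,z^j-\sum_{\theta\in\Theta_2}W(z)\,z^j+\frac1{2\pi}\int_0^{K'}g(\xi)\,W(z)\,z^j\,d\xi\;}\tag{7.3}$$

with $z=z(\theta)>z_0$ in the sums and $z=z(i\xi)\le z_0$ in the integral.

The function $\wp(i\xi)$ increases from $-\infty$ and stays below all values which $\wp$ takes on the real axis. Hence $g$ has a fixed sign, unless $\wp_1=\wp_2$, when it vanishes identically. If $g\neq0$, the integral is the $j$-th moment of a density of one sign. Such a sequence has definite Hankel matrices of every size and is not a finite sum of exponentials. Thus the profile is a finite sum of exponentials exactly if $\theta_1\equiv\pm\theta_2$ modulo $2\beta$.

The reflection $\theta\to2\beta-K-\theta$ maps $I$ to itself and sends $\mu$ to $r/\mu$. Together with (b) this gives

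$$\theta_1+\theta_2=2\beta-K,\qquad \theta_1<\theta_2,\qquad\theta_1<0 .\tag{7.4}$$

The purely exponential cases are therefore

$$\frac{K}{2\beta}\in\mathbb Z\qquad\text{or}\qquad\frac{\theta_2-\theta_1}{2\beta}\in\mathbb Z .\tag{7.5}$$

The model of [4] is the member $K/2\beta=2$ of the first family.

In all other cases the large-$j$ behaviour of the integral comes from small $\xi$. If $\wp_1$ and $\wp_2$ are finite, then

$$z(i\xi)\simeq z_0(1-k^2\xi^2),\qquad g\simeq2(\wp_1-\wp_2)\,\xi,\qquad |D|\simeq4J_LJ_R\,k^4\xi^2/k' .$$

By Laplace's method, the integral term in (7.3) is asymptotic to

$$C_0\,j^{-3/2}z_0^{\,j},\qquad C_0=\frac{(\wp_1-\wp_2)\sqrt{J_LJ_R}}{2k\sqrt{\pi k'}\;(\alpha_Lz_0+\alpha_R)} .\tag{7.6}$$

If exactly one of $\wp_1,\wp_2$ is infinite, then $g\simeq\pm2/\xi$ and the power is $j^{-1/2}$.

In the low-density phase, $\theta_1$ corresponds to $(\lambda,\mu)=(s,1)$. By (7.4) and (a) its term dominates, so that

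$$c_\infty(j)\simeq\frac{v_L-v_R}{a_L+\alpha_L}\,s^{\,j-1}.\tag{7.7}$$

For $v_R\ge0$, $\theta_1$ corresponds to $(1,1)$ and gives the bulk value $W(1)=\rho$. If $a_L\alpha_L=a_R\alpha_R$, which means $\kappa=r$, uniqueness gives $U=1-\kappa^{y-x}$ and the profile is flat. We exclude this case from now on.

The leading correction can come from $\theta_2$, which corresponds to $(1,r)$, or from $\theta_3=\theta_1+2\beta$, which by (a) and (b) corresponds to $(s\kappa,\kappa)$. At these two points $A\mu-B/\mu$ takes the values $v_R-v_L$ and

$$b=(\alpha_L-\alpha_R)\,\kappa+\frac{a_L-a_R}{\kappa},$$

respectively. By (a), each point contributes to the sums exactly if its value is positive. This leads to three regimes.

- If $v_R>v_L$ or $b>0$, the decay is exponential. The difference $c_\infty(j)-\rho$ is asymptotic to the more slowly decaying of those terms
$$-\frac{v_R-v_L}{a_R+\alpha_R}\,r^j\quad(v_R>v_L),\qquad\frac{b}{\alpha_Ls\kappa^2+\alpha_R}\,(s\kappa^2)^j\quad(b>0)\tag{7.8}$$
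which are present. If both are present their bases differ, since $\theta_2=\theta_3$ is the flat case.

- If $v_R<v_L$ and $b<0$, the correction consists of the integral alone, and
$$c_\infty(j)-\rho\simeq C_0\,j^{-3/2}z_0^{\,j}.\tag{7.9}$$
Here $\theta_2$ and $\theta_3$ lie in $(0,2\beta)$. On this interval both $\wp$ and $\mu$ are symmetric about $\beta$ and decrease towards it. So $C_0$ is nonzero and has the sign of $\kappa-r$, which is that of $a_L\alpha_L-a_R\alpha_R$.

- On the border $\max(v_R-v_L,\,b)=0$, exactly one of $\theta_2,\theta_3$ vanishes. The correction is then asymptotic to a nonzero multiple of $j^{-1/2}z_0^{\,j}$.

For the rates of [4], either expression in (7.8) reduces to $(q^2-1)[q^2(1+\Delta)]^{-j}$, which is the boundary term found there. The second regime requires $\theta_2+\theta_3=4\beta-K>0$, that is $a_Rd_L>a_Ld_R$. It therefore never occurs under (1.1), and it can occur at only one end of the chain.

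This regime is defined by strict inequalities and is not empty. For example, take $a_L=1$, $a_R=2$, $d_R=0$ and $d_L=d>2$. Then

$$v_R=1<v_L=d-1,\qquad b=-\frac{d^2-3d+18}{3(d+3)}<0 .$$

Hence (7.9) holds, with a deficit of particles for $d<3$ and an excess for $d>3$.

## 8 Concluding remarks

We have treated the open coagulation chain without the free-fermion condition. The real spectrum, the gap, the phase diagram and the mixing time do not depend on integrability. They follow from the one-wall operators and from the random walks of the two fronts. The boundary layer does depend on the interaction of two unequal walls, and it could still be calculated exactly. It consists of finitely many reflected waves and one diffracted wave. The latter is absent in the case solved before, and it dominates in part of the high-density phase.

These results do not amount to a complete diagonalization. Levels with two or more walls have been located in bands but not determined individually, and near a boundary only the one-hole function has been obtained. The equality of the hopping and coagulation rates was used throughout. A natural next step is to attach particle reservoirs, which would replace the prescribed edge values in (6.8) by a mixed boundary condition.
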